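\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Fl}{\operatorname{Fl}}
\numberwithin{equation}{section}

\title{The Holonomy of the Gauge Connections in Riem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supermetric on the space $\mathrm{Riem}(M)$ of metrics over a closed 3-manifold induces, under conditions given by Gomes, gauge connections for the diffeomorphism group and for the conformal group. We determine their holonomy groups exactly, in the smooth category, for every analytic local lapse potential. For the diffeomorphism group, any two metrics in a connected region where the connection exists are joined by a horizontal path. With a positive supermetric every diffeomorphism is therefore a holonomy. For the conformal group, two metrics are so joined if and only if they have the same volume form. At constant lapse we also remove the assumption that a connection exists. In particular, for the DeWitt supermetric of general relativity, any two metrics on $M$ are joined by a smooth path that obeys the momentum constraint with zero shift.
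\end{abstract}

\tableofcontents

\section{Introduction}

In geometrodynamics a history is a curve of 3-geometries. Such a curve does not say which point of space at one instant corresponds to which point at the next. That information is supplied by a connection on the bundle of metrics over superspace. Building on the slice theorem of Ebin \cite{Ebin} and on Giulini's analysis of the DeWitt supermetrics \cite{Giulini}, Gomes \cite{Gomes} constructed such connections as
\[
\omega=(\alpha^*\alpha)^{-1}\alpha^*,\qquad \alpha X=L_Xg,
\]
with the adjoint taken in a supermetric weighted by a lapse potential. He did the same for the conformal group, where the connection also transports local scale. He raised the question of what holonomy would mean in the two cases, but did not compute it.

The holonomy group measures how much of the identification of points, or of scale, is independent of the history. For rotations in the many-body problem it was found by Guichardet \cite{Guichardet}; see \cite{GomesGryb} for the relational reading. For the Coulomb connection of $SU(2)$ gauge theory on $S^3$, Narasimhan and Ramadas \cite{NR} showed that it is dense in the identity component of the gauge group, and Gryc \cite{Gryc} treated domains with boundary. Bauer and Harms \cite{BH} proved bracket generation for normal motions of hypersurfaces. On Riem the curvature has been studied \cite{FG,GHR}, but we know of no determination of the holonomy, even up to closure. In infinite dimensions bracket generation by itself yields only density of reachable sets \cite{KM}, and exact results need additional structure \cite{AC,Arguillere}.

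\subsection{Results and methods.}

We strengthen the existence theorems of \cite{Gomes} in three ways.
\begin{itemize}
\item Wherever the connection for the diffeomorphism group exists, its holonomy is as large as connectedness allows (Theorem \ref{T1}).
\item The holonomy of the conformal connection consists exactly of the diffeomorphisms, each accompanied by the rescaling that cancels its Jacobian (Theorem \ref{T2}). This includes the Cotton lapse proposed in \cite{Gomes}.
\item At constant lapse, horizontal paths join any two metrics even when there is no connection, as happens in general relativity (Theorem \ref{T3}).
\end{itemize}

A lapse potential may contain any number of derivatives of the metric, so the equation for horizontal paths loses derivatives. We invert its linearization by a differential operator along a generic path. This strategy is due to Gromov \cite[\S2.3.8]{Gromov} and, in control theory, to Coron \cite{Coron,CoronLissy}. The step particular to Riem is a way to eliminate the lapse from the curvature. At constant lapse we use an elliptic argument instead. The analytic details are in the appendices.

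\subsection{Notation.}

Throughout, $M$ is a closed connected 3-manifold, and $\M=\mathrm{Riem}(M)$ carries the $C^\infty$ topology. We write $\DD=\mathrm{Diff}(M)$, and $\DD_0$ for its identity component. For symmetric tensors, $\langle h,k\rangle=h^{ab}k_{ab}$, $h^\circ$ is the trace-free part, and
\[
G_\beta(h,k)=\langle h,k\rangle-\beta\,\tr h\,\tr k .
\]
General relativity corresponds to $\beta=1$. The volume density is $d\mu_g$, and TT means transverse and traceless. The derivative with respect to $g$ in the direction $h$ is $D_h$, and $[V,V']=D_VV'-D_{V'}V$ for vector fields on $\M$. Paths are smooth on $M\times[0,1]$. We concatenate them after reparametrizing them to be stationary near their ends.

\section{Riem as a principal fiber bundle}

\subsection{The 3-diffeomorphism group.}

\begin{defi}
A lapse potential is a positive real-analytic function $N_g(x)$ of a finite jet of $g$ at $x$, defined on an open invariant set of jets, such that $N_{f^*g}=N_g\circ f$ for $f\in\DD$.
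\end{defi}

The positive curvature expressions used in \cite{Gomes}, their reciprocals and their roots are all of this kind. Define the covector density $\theta_gh$ by
\begin{equation}\label{theta}
\int X\cdot\theta_gh=\int N_g\,G_\beta(h,L_Xg)\,d\mu_g
\end{equation}
for all vector fields $X$. Thus $\theta$ is the adjoint of $\alpha$, and
\[
(\theta h)_b=-2\nabla^a\big(N(h_{ab}-\beta g_{ab}\tr h)\big)\,d\mu .
\]
A path is \emph{horizontal} if $\theta_g\dot g=0$. This is the momentum constraint with zero shift.

The operator $\theta\alpha$ is formally self-adjoint, with symbol $2N(|\xi|^2X+(1-2\beta)(\xi\cdot X)\xi)$. It is elliptic for $\beta\ne1$, and then it is invertible as soon as it is injective.

\begin{defi}
Let $\beta\neq1$. An open $\DD$-invariant set $\U\subset\M$ is admissible if $N_g$ is defined and $\theta_g\alpha_g$ is injective for all $g\in\U$.
\end{defi}

These are the conditions under which \cite{Gomes} obtains the connection $\omega=(\theta\alpha)^{-1}\theta$. For $\beta<1/3$ the kernel of $\theta\alpha$ consists of the Killing fields, and for $\beta=1/3$ of the conformal Killing fields.

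Given a path $\gamma$ in $\U$, put $v_t=\omega(\dot\gamma)$ and solve $\dot f_t=-v_t\circ f_t$ with $f_0=\mathrm{Id}$. The path $f_t^*\gamma(t)$ has velocity $f_t^*(\dot\gamma-L_v\gamma)$, so it is horizontal. We call it the \emph{lift} of $\gamma$.

Write $g\sim g'$ if a horizontal path in $\U$ joins $g$ to $g'$, and set
\[
\Hol(g)=\{f\in\DD\mid f^*g\sim g\}.
\]
The relation $\sim$ is a $\DD$-invariant equivalence relation. Hence $\Hol(g)$ is a group, and $\Hol(g)=\Hol(g')$ whenever $g\sim g'$. On the open set $\M'$ of metrics without isometries, which is a principal bundle \cite{Ebin,Gomes}, this is the usual holonomy group.

\subsection{Generic metrics.}

Let $C$ be the Cotton--York tensor. Under $g\mapsto pg$ its norm is multiplied by $p^{-3/2}$. So where $C\ne0$ the metric $\hat g=|C|^{2/3}g$ and the scalars
\[
I_a=\Delta_{\hat g}^{\,a-1}\mathrm{Scal}(\hat g),\qquad a=1,\dots,8,
\]
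depend only on the conformal class.

\begin{lem}\label{inv}
As a function of the jet of $g$ at a point, $C$ is a submersion to the trace-free symmetric tensors. Where $C\ne0$, the map $(I_a,dI_a)_{a\le8}$ is also a submersion.
\end{lem}

\begin{proof}
The symbol $\sigma(\xi)$ of the linearized Cotton--York tensor maps onto the trace-free tensors on the plane $\xi^\perp$. As $\xi$ varies, these span all trace-free tensors. This gives the first claim.

The linearization of $I_a$ has order $2a+3$. Its symbol is a nonzero multiple of $k\mapsto|\xi|^{2a}\langle C,\sigma(\xi)k\rangle$, which by the same spanning property is a nonzero polynomial in $\xi$. A nonzero homogeneous constant-coefficient operator of order $e$ maps homogeneous polynomials of degree $e+j$ onto those of degree $j$. So perturbations of $g$ by homogeneous polynomials of degrees $2a+3$ and $2a+4$ vary $I_a$ and $dI_a$, respectively, in an arbitrary way. They do not affect the earlier entries of the list $I_1,dI_1,I_2,dI_2,\dots$. The differential is therefore block triangular and onto.
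\end{proof}

Let $\mathcal W$ be the set of metrics for which $C$ vanishes nowhere and $(I_1,\dots,I_8):M\to\mathbb R^8$ is injective. Such a metric has no conformal symmetry other than the identity.

\begin{lem}\label{conn}
Every open subset of $\M$ that contains $\mathcal W$ is path connected.
\end{lem}

\begin{proof}
Join two of its points by a segment in $\M$, and apply the jet and multijet transversality theorems \cite{GG} on $M\times[0,1]$, using Lemma \ref{inv}. The condition $C=0$ has codimension $5>4$. For two distinct points $(x,t)$ and $(x',t')$, the condition that $t=t'$ and all the $I_a$ agree has codimension $9>8$. So an arbitrarily small perturbation of the segment lies in $\mathcal W$. Short segments inside the open set connect its ends to the given points.
\end{proof}

In particular $\M'$ is connected. So is the set $\M_*$ of metrics without nonzero conformal Killing fields, which is open by elliptic theory.

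\section{Connection forms and their holonomy}

\begin{theo}\label{T1}
Let $N$ be any lapse potential, let $\beta\ne1$, and let $\U$ be admissible. Any two metrics in the same component of $\U$ are joined by a horizontal path in $\U$. Consequently
\[
\Hol(g)=\{f\in\DD\mid f^*g\text{ lies in the component of }g\}\supset\DD_0 .
\]
\end{theo}

We first compute the curvature. We then produce holonomies supported near a generic point, and finally spread them over $M$.

\subsection{The curvature.}

Put $b(h,k)=(D_h\theta)k-(D_k\theta)h$. For horizontal vector fields on $\M$, differentiating $\theta V=\theta V'=0$ gives
\begin{equation}\label{bracket}
\theta[V,V']=-b(V,V').
\end{equation}
The curvature of $\omega$ is thus $(\theta\alpha)^{-1}b$.

Let $\nu(h)=D_h\log N$ and $S=L_Xg$. Differentiating \eqref{theta}, we get
\begin{align}
\int X\cdot(D_h\theta)k=\int N\Big[&G_\beta(k,L_Xh)+\big(\nu(h)+\tfrac12\tr h\big)G_\beta(k,S)-\tr\big((hk+kh)S\big)\nonumber\\
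&+\beta\langle h,k\rangle\tr S+\beta\,\tr k\,\langle h,S\rangle\Big]d\mu .\label{Dtheta}
\end{align}
The third and fourth terms are symmetric in $h$ and $k$. Hence, for every $\beta$,
\begin{equation}\label{curv}
\int X\cdot b(h,k)=\int N\Big[\langle k,L_Xh\rangle-\langle h,L_Xk\rangle+\nu(h)\langle k,S\rangle-\nu(k)\langle h,S\rangle+r\Big]d\mu ,
\end{equation}
where every term of $r$ has a factor $\tr h$ or $\tr k$.

Integrate by parts to write \eqref{curv} as $\int k\cdot W_Xh$. Here $W_X$ is a differential operator whose coefficients are linear differential expressions in $X$. It has the form
\begin{equation}\label{W}
W_X=2N\,d\mu\,\nabla_X+(\text{order zero})+\sum_{\lambda}\big(Z_\lambda\,\lambda+\lambda^*Z'_\lambda\big),
\end{equation}
where $\lambda$ runs over the two algebraic maps $\tr$ and $\langle S,\cdot\rangle$, and $Z_\lambda,Z'_\lambda$ are differential operators.

The operator $\nu$, whose order is arbitrary, occurs only in the last sum. That sum drops out on tensors annihilated by both maps $\lambda$. Together with horizontality these are five conditions on six components, so such tensors exist. This count is what makes the result independent of the lapse.

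\subsection{Regular points.}

We work in a chart. Suppose $\theta_g$ has a right inverse $R_g$ that is a differential operator with coefficients depending on the jets of $g$. Then $Q=1-R\theta$ is a projection onto the horizontal tensors. Horizontal paths are the solutions of
\begin{equation}\label{control}
\dot g=Q_g\varphi ,
\end{equation}
with $\varphi(x,t)$ a free symmetric tensor.

Let $\mathcal T$ be the formal time derivative along \eqref{control}. It acts on functions of the spatial jets of $g$ and the space-time jets of $\varphi$, and hence on the coefficients of operators. Define spatial differential operators by
\begin{equation}\label{P}
\Gamma k=(D_kQ)\varphi,\qquad P_0=Q,\qquad P_{j+1}=\mathcal TP_j-\Gamma P_j .
\end{equation}

\begin{defi}\label{reg}
A point $y$ is regular for $g$ if, in some chart, there are spatial differential operators $R,E_0,\dots,E_m$ such that
\begin{equation}\label{kalman}
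\theta R=1,\qquad \sum_{j=0}^mP_jE_j=1 .
\end{equation}
Their coefficients must be smooth, and the identities must hold, on an open set of finite jets of $(x,g,\varphi)$ containing a point that lies over the jet of $g$ at $y$. The coefficients of $R$ must not depend on $\varphi$.
\end{defi}

Regularity depends only on the jet of $g$ at $y$. It is open in $(g,y)$ and invariant under diffeomorphisms. The next two propositions are proved in Appendix \ref{A}.

\begin{prop}\label{dense}
The pairs $(g,y)$ with $y$ regular for $g$ are dense in $\U\times M$.
\end{prop}

\begin{prop}\label{local}
If $y$ is regular for $g\in\U$, there is a closed ball $U$ around $y$ such that $\Hol(g)$ contains all diffeomorphisms that are supported in $U$ and sufficiently close to the identity.
\end{prop}

\subsection{Proof of Theorem \ref{T1}.}

Fix a component of $\U$. For each ball in a countable base of $M$, the metrics with a regular point in that ball form an open dense subset of $\U$, by Proposition \ref{dense}. By Baire's theorem the component contains a metric $g$ whose regular points are dense in $M$.

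Let $y\in M$ be arbitrary. We claim that $y$ is regular for some $g_y\sim g$.

The pseudodifferential operator $\omega_g$ has order $-1$, so it is bounded from $L^4$ to $W^{1,4}\subset C^0$. The map $k\mapsto\omega_g(k)(y)$ is onto $T_yM$, because $\omega\alpha=1$. Smooth tensors vanishing near $y$ are dense in $L^4$. So there is a three-dimensional space of tensors, all vanishing near $y$, on which this map is bijective.

For small $k$ in that space, let $f_k^*(g+k)$ be the endpoint of the lift of $g+tk$. The derivative of $k\mapsto f_k(y)$ at $0$ is $-\omega_g(k)(y)$, so $f_k(y)$ sweeps out a neighbourhood of $y$. Choose $k$ so that $f_k(y)$ is regular for $g$ and lies in the open set where $k$ vanishes. Then $y$ is regular for $g_y=f_k^*(g+k)$, which proves the claim.

Since $\Hol(g_y)=\Hol(g)$, Proposition \ref{local} gives finitely many balls, with interiors covering $M$, in each of which all small diffeomorphisms belong to $\Hol(g)$. Every diffeomorphism near the identity is a product of small diffeomorphisms supported in these balls, by the fragmentation lemma \cite[\S2.1]{Banyaga}. Thus $\Hol(g)$ contains a neighbourhood of the identity, and hence all of $\DD_0$.

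Now let $g'$ be any metric in the component. Lifting a path from $g$ to $g'$ gives $g\sim f^*g'$ with $f\in\DD_0$. Then $f^{-1}\in\Hol(g)=\Hol(f^*g')$, so $f^*g'\sim g'$. Therefore $g\sim g'$. \hfill$\square$

\begin{cor}
Let $\beta<1/3$ and let $N$ be defined for all metrics. The holonomy group of $\omega$ on $\M'\to\M'/\DD$ is $\DD$. Every element of $\DD_0$ is already the holonomy of a loop in any prescribed neighbourhood of the base point.
\end{cor}

\begin{proof}
The set $\M'$ is admissible and connected. For the second statement, take $\U$ to be the preimage of the neighbourhood.
\end{proof}

\section{The conformal diffeomorphism group}\label{sec:conf}

The conformal group $\mathcal C$ consists of pairs $(f,p)$, with $f\in\DD$ and $p$ a positive function, acting by $g\mapsto pf^*g$. A lapse potential is \emph{conformal} if $N_{pg}=p^{-3/2}N_g$. For the conformal connection of \cite{Gomes}, a path is horizontal when
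\begin{equation}\label{confhor}
\tr\dot g=0,\qquad \nabla^a(N\dot g_{ab})=0 .
\end{equation}

\begin{theo}\label{T2}
Let $N$ be a conformal lapse potential, defined on a connected, open, $\mathcal C$-invariant set $\U\subset\M_*$. Two metrics of $\U$ are joined by a path in $\U$ obeying \eqref{confhor} if and only if they have the same volume form. The holonomy group at $g$ is
\[
\{(f,p)\in\mathcal C\mid p^{3/2}f^*d\mu_g=d\mu_g\}\cong\DD .
\]
\end{theo}

\begin{proof}
The first equation in \eqref{confhor} says that $d\mu$ is constant in time. This proves necessity.

For sufficiency, note that $\U$ is admissible for $\beta=1/3$. Theorem \ref{T1} joins the two metrics by a path with
\[
\int N\langle\dot g^\circ,L_Xg\rangle\,d\mu=0\qquad\text{for all }X.
\]
This integral is unchanged when $g(t)$ is replaced by $p(t)g(t)$. Indeed $N\,d\mu$ is invariant, and the trace-free parts of $\dot g$ and $L_Xg$ are both multiplied by $p$. Choose $p(t)$ to make the volume form constant. Then $p(0)=p(1)=1$, and the new path obeys \eqref{confhor}.

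The description of the holonomy follows by applying this to $g$ and $pf^*g$.
\end{proof}

\subsection{The Cotton lapse.}

Take $N=|C|$, and let $\U$ be the set of metrics with nowhere vanishing Cotton tensor and no conformal symmetries. It is the preimage of $\M'$ under $g\mapsto\hat g$, so it is open. It contains $\mathcal W$, so it is connected. Theorem \ref{T2} therefore applies to the connection behind the conformally invariant action proposed in \cite{Gomes}.

\subsection{Holonomy of scale.}

By Moser's theorem \cite{Moser}, two positive densities on $M$ of equal total mass are related by a diffeomorphism. So a function $p$ is the scale part of a holonomy at $g$ exactly when
\[
\int p^{-3/2}\,d\mu_g=\int d\mu_g .
\]
A closed history of conformal geometries can thus rescale lengths by any local factor compatible with the total volume. The rescaling is determined by the accompanying displacement of points.

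\section{Horizontal paths without a connection}

For $\beta=1$ there is no connection on all of $\M'$. A metric with a flat region has infinitely many independent vectors that are both vertical and horizontal \cite{Giulini}. The horizontality condition still makes sense, however.

\begin{theo}\label{T3}
Let $N=1$ and let $\beta$ be any real number.
\begin{enumerate}
\item Any two metrics in a connected open set $\mathcal V\subset\M_*$ are joined by a horizontal path in $\mathcal V$.
\item Any two metrics in $\M_*$ with the same volume form are joined by a path with TT velocity.
\item If $\beta\ne1/3$, any two metrics in $\M$ are joined by a horizontal path.
\end{enumerate}
\end{theo}

Here $\mathcal V$ need not be invariant, and $\beta=1/3$ is the value at which $G_\beta$ degenerates. The proof rests on the following local statement, proved in Appendix \ref{B}.

\begin{prop}\label{open}
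Let $N=1$, let $g_0\in\M_*$, and let $s\geq3$ be an integer. Fix an $H^s$-neighbourhood of $g_0$. Every smooth $g'$ sufficiently close to $g_0$ in $H^s$ is joined to $g_0$ by a horizontal path in that neighbourhood. If $d\mu_{g'}=d\mu_{g_0}$, the velocity of the path is TT.
\end{prop}

We use York's $L^2$-orthogonal projection $\Pi$ onto the TT tensors \cite{York}. It is a pseudodifferential operator of order zero. Its symbol $\sigma_\Pi(\xi)$ restricts a tensor to $\xi^\perp$ and takes the trace-free part there.

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{open}, the classes of metrics joined horizontally inside $\mathcal V$ are open. This gives (1). The metrics of $\M_*$ with a given volume form are connected, by Lemma \ref{conn} and rescaling. The same argument then gives (2).

For (3) it suffices to join an arbitrary $g_0$ to $\M_*$. Let $\mathfrak k$ be its finite-dimensional space of conformal Killing fields, and put
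\[
\Theta_g(k,X)=\int\langle k^\circ,L_Xg\rangle\,d\mu_g .
\]
For $h,k$ that are TT at $g_0$, formula \eqref{Dtheta} with $\beta=1/3$ gives $D_h\Theta(k,X)=\int\langle k,W'_Xh\rangle d\mu$, where $W'_X=\nabla_X+(\text{order zero})$. For $X\neq0$ the operator $\Pi W'_X\Pi$ has nonzero principal symbol, and hence infinite rank.

Choose a TT tensor $h$ that maximizes the rank of $X\mapsto\Pi W'_Xh$ on $\mathfrak k$. This map is injective. Otherwise take $X\ne0$ in its kernel and a TT tensor $h'$ with $\Pi W'_Xh'$ outside its range; then $h+\epsilon h'$ gives a larger rank for small $\epsilon\ne0$.

Since $\beta\ne1/3$, the supermetric is nondegenerate, and its geodesic equation is an ordinary differential equation at each point of $M$ \cite{DeWitt,GMN}. Let $g(t)$ be the geodesic with $g(0)=g_0$ and $\dot g(0)=h$. The fields $g\mapsto L_Xg$ are Killing fields of the supermetric, so $\theta_g\dot g$ is conserved. The geodesic is therefore horizontal.

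Suppose that $g(t_j)$ has a conformal Killing field $X_j$ of unit $L^2$ norm, for some sequence $t_j\downarrow0$. By elliptic estimates a subsequence converges smoothly to some nonzero $X\in\mathfrak k$. If $k$ is TT at $g_0$, then $\Theta_{g(t_j)}(k,X_j)$ and $\Theta_{g_0}(k,X_j)$ both vanish. Dividing their difference by $t_j$ and passing to the limit gives $\Pi W'_Xh=0$, a contradiction. So $g(t)\in\M_*$ for small $t>0$.
\end{proof}

\section{Discussion}

The connections of \cite{Gomes} identify points, and scale, along each history. We have shown that this identification depends on the history as strongly as it can. On a connected admissible region, every function that is constant along horizontal paths is constant, whether or not it is assumed continuous. For the conformal connection the only such functions are those of the volume form. In particular, no analytic local choice of lapse potential makes either connection flat or reduces its holonomy.

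These statements are kinematical: the paths obey the momentum constraint, but we impose neither the Hamiltonian constraint nor the evolution equations. The following cases are not covered:
\begin{itemize}
\item nonlocal lapse potentials;
\item nonconstant lapse potentials at $\beta=1$;
\item TT paths issuing from metrics with conformal Killing fields.
\end{itemize}

\appendix
\begin{center}{\bf APPENDIX}\end{center}

\section{Local holonomy for an arbitrary lapse potential}\label{A}

\subsection{Proof of Proposition \ref{dense}.}

Fix $(g,x_0)$ and a chart. By Lemma \ref{inv}, after a small perturbation of $g$ we may assume that at $x_0$ we have $C\ne0$ and $dI_1,dI_2,dI_3$ are independent.

\paragraph{A right inverse of $\theta$.}
For a symmetric tensor $k$, define the vector field $\ell k$ by $dI_a(\ell k)=D_kI_a$, $a=1,2,3$. This is the classical use of curvature invariants to detect symmetries; compare \cite{BCS}. The $I_a$ are conformally invariant scalars, so $\ell(L_Xg+\rho g)=X$ for every function $\rho$. Now
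\[
\theta^*X=N\,d\mu\,\big(L_Xg-\beta\,\tr(L_Xg)\,g\big).
\]
Hence $\theta^*$ has a differential left inverse. Its formal adjoint $R$ satisfies $\theta R=1$, and has coefficients analytic in the jets of $g$.

\paragraph{The ring of operators.}
Take as independent variables $x$, the spatial derivatives of $g$, and the spatial derivatives of the time derivatives $\varphi^{(i)}$, $i\ge0$. Consider germs of real-analytic functions of finitely many of these variables, at the point given by $x_0$, the jet of $g$, and $\varphi=0$. They form an integral domain. Let $K$ be its field of fractions. It is formally real: a sum of squares vanishes only if every term does.

The total derivatives $\partial_1,\partial_2,\partial_3$ and $\mathcal T$ are commuting derivations of $K$. The ring $\D=K[\partial_1,\partial_2,\partial_3]$ is Noetherian, because its associated graded ring is a polynomial ring over $K$.

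Let $\mathfrak m\subset\D^6$ be the right submodule generated by the columns of all the $P_j$. We shall show that $\mathfrak m=\D^6$. This gives \eqref{kalman} with coefficients in $K$. Their common denominator is a nonzero analytic germ, so it is nonzero at jets arbitrarily near the base point. These jets are realized by small perturbations of $(g,x_0)$, and the proposition follows.

\paragraph{Brackets belong to $\mathfrak m$.}
Write $V_u$ for the field $g\mapsto Q_gu$. By \eqref{P}, $P_1v=[V_\varphi,V_v]$. By induction,
\begin{equation}\label{Pj}
P_{j+1}v=[V_{\varphi^{(j)}},V_v]+(\text{terms not involving }\varphi^{(i)}\text{ for }i\ge j).
\end{equation}
Since $\D$ is Noetherian, $\mathfrak m$ is generated by the columns of $P_0,\dots,P_m$ for some $m$. These do not involve $\varphi^{(m)}$.

Let $u(x)$ be a tensor with real polynomial components. Let $\delta_u$ be the derivation of $K$ that sends each spatial derivative of $\varphi^{(m)}$ to the corresponding derivative of $u$, and kills the other variables. It commutes with the $\partial_i$, so it is a derivation of $\D$. It kills the generators of $\mathfrak m$, so it preserves $\mathfrak m$. Applying it to $P_{m+1}$ and using \eqref{Pj}, we see that $\mathfrak m$ contains the columns of the operator $v\mapsto[V_u,V_v]$.

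By \eqref{bracket}, the right module $\theta\mathfrak m\subset\D^3$ therefore contains the columns of $v\mapsto b(Qu,Qv)$. Any column $P$ with $\theta P=0$ equals $QP$, and so lies in $\mathfrak m$. It thus suffices to prove that $\theta\mathfrak m=\D^3$.

\paragraph{The curvature is onto.}
Formal adjoints turn $\theta\mathfrak m$ into a left submodule of the rows $\D^{1\times3}$. It contains the rows of $X\mapsto Q^*W_XQu$ for every polynomial $u$. Let $\mathcal E$ be the quotient module, and let $X^1,X^2,X^3\in\mathcal E$ be the classes of the unit rows. They generate $\mathcal E$, so we must show that they vanish.

Let $F$ be the field of fractions of the symmetric algebra of the $K$-vector space $\mathcal E$. The $\partial_i$ extend to commuting derivations of $F$. The field $F$ is purely transcendental over $K$, so it is formally real. Regard $X=(X^a)$ as a vector field with components in $F$. By construction, the operator $Q^*W_XQ$, with entries in $F[\partial]$, kills all polynomials $u$. Hence
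\begin{equation}\label{vanish}
Q^*W_XQ=0 .
\end{equation}

Put $S=L_Xg$. We look for a nonzero column of operators $q\in F[\partial]^6$ with
\[
\theta q=0,\qquad \tr q=0,\qquad \langle S,q\rangle=0 .
\]
These equations are linear for right multiplication by $F$. On columns of order at most $d$, there are $6\binom{d+3}{3}$ unknowns and at most $5\binom{d+4}{3}$ equations. So a solution $q\ne0$ exists for large $d$.

Since $Qq=q$, equation \eqref{vanish} gives $q^*W_Xq=0$. The last sum in \eqref{W} contributes nothing to this product. Let $e$ be the order of $q$ and $\sigma_q(\xi)\ne0$ its principal symbol. The part of $q^*W_Xq$ of order $2e+1$ then has symbol
\[
\pm2N\sqrt{\det g}\;(X\cdot\xi)\,|\sigma_q(\xi)|_g^2\in F[\xi].
\]
In an orthonormal frame the last factor is a sum of squares, so it is not zero. Therefore $X=0$. \hfill$\square$

\subsection{Proof of Proposition \ref{local}.}

We use the following form of the Nash--Moser theorem \cite[Part III, Theorem 3.3.1]{Hamilton}.

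\medskip\noindent
{\it Let $A(z,w)$ be a smooth tame map between tame Fr\'echet spaces, defined near $(0,0)$, with $A(0,0)=0$. Suppose there are smooth tame maps $J(z,w)e$, linear in $e$, and $B(z,w)\{e',e\}$, bilinear in $(e',e)$, such that
\begin{equation}\label{quad}
D_wA(z,w)\,J(z,w)e=e+B(z,w)\{A(z,w),e\}.
\end{equation}
Then, given a neighbourhood of $w=0$, the equation $A(z,w)=0$ has a solution in it for every sufficiently small $z$.}
\medskip

The smooth functions on a closed ball that vanish to infinite order on its boundary form a tame space $C_0^\infty$. Nonlinear differential operators are smooth tame maps \cite[Part II]{Hamilton}.

\paragraph{A reference path.}
Choose $\varphi$ supported spatially in a small ball around $y$, with its jet at $(y,0)$ as in Definition \ref{reg}. Solve \eqref{control} as a formal power series in $t$ with initial value $g$. Its higher coefficients are supported in that ball. Borel's lemma gives a smooth path $\gamma$ with this Taylor series.

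Then $\theta_\gamma\dot\gamma$ vanishes to infinite order at $t=0$, and so does $\omega(\dot\gamma)$. The lift $g(t)$ of $\gamma$, defined on some interval $|t|\le t_1$, therefore has the same Taylor series.

Near $(y,0)$, replace $\varphi$ by $\varphi+\dot g-Q_g\varphi$. This leaves its jet at $(y,0)$ unchanged. It makes \eqref{control} hold exactly, because $Q^2=Q$ and $Q\dot g=\dot g$. Fix a small closed space-time ball $\mathcal B$ around $(y,0)$, contained in $|t|<t_1$, over which the jets of $(g,\varphi)$ lie in the open set of Definition \ref{reg}.

\paragraph{An approximate right inverse.}
For any pair near $(g,\varphi)$ on $\mathcal B$, not necessarily a solution, put $A=\dot g-Q_g\varphi$. The linearization of $A$ is
\[
\mathcal L(k,\psi)=\dot k-\Gamma k-Q\psi .
\]
The true time derivative of the coefficients of $P_j$ is $\mathcal TP_j+D_AP_j$. Hence
\[
\mathcal L(P_je,0)=P_{j+1}e+P_j\dot e+(D_AP_j)e .
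\]
Define $J_0e=(0,-e)$ and $J_{j+1}e=(P_je,0)-J_j\dot e$. By induction, $\mathcal LJ_je$ equals $P_je$ plus a bilinear differential expression in $(A,e)$. By \eqref{kalman}, the differential operator $J=\sum_jJ_jE_j$ satisfies
\begin{equation}\label{LJ}
\mathcal LJe=e+B\{A,e\},
\end{equation}
with $B$ a bilinear differential operator. The coefficients of $J$ and $B$ are smooth functions of the jets of the pair.

\paragraph{Inserting a diffeomorphism.}
Choose a closed ball $U$ around $y$ and $t_0>0$ with $U\times[-t_0,t_0]$ in the interior of $\mathcal B$. Let $\chi(t)$ be smooth, equal to $0$ for $t\le-t_0$ and to $1$ for $t\ge t_0$. For small $z\in C^\infty_0(U,\mathbb R^3)$ put
\[
g^z(t)=(\mathrm{Id}+\chi(t)z)^*g(t),\qquad \varphi^z=\varphi+\dot g^z-Q_{g^z}\varphi .
\]
Then $(g^0,\varphi^0)=(g,\varphi)$, and
\[
\dot g^z-Q_{g^z}\varphi^z=R\,\theta\dot g^z .
\]
By the $\DD$-invariance of horizontality, $\theta\dot g^z$ vanishes outside $U\times[-t_0,t_0]$. So for $w=(k,\psi)$ with components in $C_0^\infty(\mathcal B)$, the expression
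\[
A(z,w)=\partial_t(g^z+k)-Q_{g^z+k}(\varphi^z+\psi)
\]
also has components in $C_0^\infty(\mathcal B)$. It is a nonlinear differential operator in $(z,w)$, with $A(0,0)=0$. The operators $J$ and $B$ preserve $C_0^\infty(\mathcal B)$, and \eqref{LJ} gives \eqref{quad}.

For every small $z$ we therefore obtain a small solution $(k,\psi)$. Extend $k$ by zero. The path $g^z+k$ lies in $\U$. It is horizontal inside $\mathcal B$ by \eqref{control}, and outside $\mathcal B$ because $g^z$ is. It runs from $g(-t_1)$ to $f^*g(t_1)$, where $f=\mathrm{Id}+z$. Since $g(\pm t_1)\sim g(0)$, we conclude that $f\in\Hol(g(0))$. \hfill$\square$

\section{Constant lapse: proof of Proposition \ref{open}}\label{B}

We identify densities and dual tensors with tensors by means of $g_0$.

\subsection{Finitely many directions make the curvature onto.}

\begin{lem}\label{ell}
There are smooth TT tensors $h_1,\dots,h_n$ such that the operator
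\[
\mathsf B(k_1,\dots,k_n)=\sum_ib(h_i,\Pi k_i)
\]
has a pseudodifferential right inverse $\mathsf B^*(\mathsf B\mathsf B^*)^{-1}$ of order $-1$.
\end{lem}

\begin{proof}
For $N=1$ and trace-free $h,k$, formula \eqref{curv} gives
\[
\int X\cdot b(h,k)=\int k^{ab}\Big[2\nabla_Xh_{ab}+(\operatorname{div}X)h_{ab}+2h_{cb}(\nabla_aX^c-\nabla^cX_a)\Big]d\mu .
\]
Thus $\mathsf B^*X=(\Pi W_Xh_i)_i$ has order one in $X$. Up to a factor $\sqrt{-1}$, the symbol of $X\mapsto\Pi W_Xh$ at a unit covector $\xi$ is
\begin{equation}\label{symb}
\sigma_\Pi(\xi)\big[(\xi\cdot X)h-X\otimes h\xi-h\xi\otimes X\big].
\end{equation}
Suppose this vanishes for all trace-free $h$. Taking $h\ne0$ with $h\xi=0$ gives $\xi\cdot X=0$. Taking next $h=\xi\otimes X+X\otimes\xi$ shows that $X\otimes X$ is pure trace on the plane $\xi^\perp$. So $X=0$.

The values of TT tensors at a point $x$ span all trace-free tensors there. To see this, let $a$ be supported near $x$, and let $\phi$ vanish at $x$ with $d\phi\ne0$ on the support of $a$. As $\tau\to\infty$, the value of $\Pi(e^{\sqrt{-1}\,\tau\phi}a)$ at $x$ tends to $\sigma_\Pi(d\phi)a(x)$, and these limits span. By compactness, finitely many $h_i$ span at every point. Since \eqref{symb} is linear in $h$, the operator $\mathsf B^*$ then has injective symbol. Its kernel is finite-dimensional and consists of smooth fields.

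For $X\ne0$, the operator $\Pi W_X\Pi$ has principal symbol proportional to $(X\cdot\xi)\sigma_\Pi(\xi)$. So some TT tensor $h$ has $\Pi W_Xh\ne0$. After adding finitely many more $h_i$, the kernel of $\mathsf B^*$ is therefore zero. Then $\mathsf B\mathsf B^*$ is elliptic, self-adjoint and injective, and so invertible.
\end{proof}

\subsection{Horizontal flows.}

For $g$ near $g_0$ in $H^s$, a symmetric tensor $u\in H^s$ and a function $\rho\in H^s$, set
\[
V_{u,\rho}(g)=u^\circ+\rho g-(L_Zg_0)^\circ .
\]
Trace-free parts are taken with respect to $g$, and $Z\in H^{s+1}$ is determined by $\theta_gV_{u,\rho}=0$.

The operator $Z\mapsto\theta_g(L_Zg_0)^\circ$, from $H^{s+1}$ to $H^{s-1}$, depends smoothly on $g\in H^s$. At $g_0$ it is the conformal Killing Laplacian, which is invertible because $g_0\in\M_*$. So $V_{u,\rho}$ is a smooth horizontal vector field near $g_0$ in $H^s$, linear in $(u,\rho)$, with trace $3\rho$. Using the fixed smooth metric in $L_Zg_0$ is what avoids a loss of derivatives.

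Write $V_u=V_{u,0}$, so that $V_u(g_0)=\Pi u$. Denote the flows by $\Fl^{u,\rho}_t$ and $\Fl^u_t$.

Given a symmetric tensor $w\in H^s$, put $(k_i)=-\mathsf B^*(\mathsf B\mathsf B^*)^{-1}\theta w$. By \eqref{bracket}, the tensor $w-\sum_i[V_{h_i},V_{k_i}](g_0)$ is horizontal. Write it as $u+\rho g_0$ with $u$ trace-free. Then $(u,\rho,k_i)\in H^s$ depends linearly and boundedly on $w$, and
\begin{equation}\label{split}
w=V_{u,\rho}(g_0)+\sum_i[V_{h_i},V_{k_i}](g_0).
\end{equation}

For small $\epsilon>0$, and $w$ small depending on $\epsilon$, define
\[
\Phi(w)=\Fl_1^{\,u-\sum k_i/\epsilon,\ \rho}\circ\prod_{i=1}^n\Big(\Fl^{h_i}_{-\epsilon}\circ\Fl_1^{k_i/\epsilon}\circ\Fl^{h_i}_\epsilon\Big)(g_0).
\]
At $w=0$ every factor is the identity. The $i$-th factor of the product contributes to $D\Phi(0)w$ the term
\[
\epsilon^{-1}\big((\Fl_\epsilon^{h_i})^*V_{k_i}\big)(g_0)=\epsilon^{-1}V_{k_i}(g_0)+[V_{h_i},V_{k_i}](g_0)+O(\epsilon)\|k_i\|_{H^s}.
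\]
By \eqref{split}, $D\Phi(0)=1+O(\epsilon)$ in operator norm.

Fix $\epsilon$ small. The inverse function theorem solves $\Phi(w)=g'$ for every $g'$ near $g_0$ in $H^s$, with $w$ small and $D\Phi(w)$ invertible. The flow lines in $\Phi$ form a broken horizontal path from $g_0$ to $g'$. It stays in the prescribed neighbourhood if $\epsilon$, and then $w$, are small enough.

Only the last flow changes the volume form, so $d\mu_{g'}=e^{3\rho/2}d\mu_{g_0}$. If the volume forms agree, then $\rho=0$ and the whole path has TT velocity.

\subsection{Smoothness.}

We use the equivariance argument of Ebin and Marsden \cite{EM}. Let $g'$ be smooth, and let $f_\tau$ be the flow of a smooth vector field $Y$ on $M$.

Repeat the construction with the data $(f_\tau^*g_0,f_\tau^*h_i,f_\tau^*g')$. These depend smoothly on $\tau$ in every Sobolev norm. All the operators above are compositions of differential operators built from the data and of inverses of such compositions. So the resulting map $\Phi_\tau(w)$ is smooth in $(\tau,w)\in\mathbb R\times H^s$.

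The construction is natural, so $\Phi_\tau(f_\tau^*w)=f_\tau^*g'$. The curve $\tau\mapsto f_\tau^*w$ is continuous in $H^s$. By uniqueness in the implicit function theorem, it is smooth in $H^s$ near $\tau=0$. Likewise, on each segment of the path, $(\tau,t)\mapsto f_\tau^*g(t)$ is smooth into $H^s$.

Hence $L_Y^m\partial_t^jg(t)$ is continuous in $t$ with values in $H^s$, for all $m$, $j$ and $Y$. Choose fields $Y_l$ that span $TM$ everywhere. The operators $\sum_lL_{Y_l}^{2m}$ are elliptic of order $2m$, so each segment is smooth on space-time. Reparametrizing at the corners completes the proof. \hfill$\square$

\end{document}
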